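\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sX}{\mathsf X}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\bj}{\mathbf j}
\newcommand{\Rc}{\check R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stm}[1]{\medskip\noindent{\sf [#1]}.\ }
\newcommand{\prf}{\smallskip\noindent{\sf [Proof]}.\ }
\newcommand{\fin}{\hfill$\rule{3mm}{3mm}$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Integrable Markov Processes}
\vspace{2ex}
\centerline{\Large\bf with $B_n$, $C_n$, $D_n$ and $E_7$ Symmetry}
\vspace{5ex}

\begin{center}
\begin{minipage}{5.3in}
\centerline{\large Abstract}
\vspace{2ex}
Integrable nearest-neighbour Markov processes are constructed whose symmetry algebra is of type $B_n$, $C_n$, $D_n$ or $E_7$ and acts irreducibly at each site. A site carries an element of rank one of a symmetric cone, and neighbouring sites undergo random elastic collisions. It is shown that a regular invariant solution of the quantum Yang--Baxter equation is a transition kernel for every positive spectral parameter. This gives discrete-time processes, and continuous-time processes whose generators are the Hamiltonians of the corresponding spin chains. The spectral gap is determined for every length of the chain. For the chain driven by two reservoirs the steady state is obtained as an explicit mixture of product measures.
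\end{minipage}
\end{center}

\section{Introduction}

When the Hamiltonian of an integrable spin chain is also the generator of a Markov process, its symmetries and conserved quantities give exact information about the process \cite{ADHR}. Positivity of the rates is a severe restriction, however, and it depends on how the site module is realized as a space of functions.

Albeverio and Fei \cite{AF} built invariant lattice models from functions of the coproduct of a Casimir operator. They showed that the integrable $A_n$ chain in the fundamental representation and a family of $SU(2)$ ladders give discrete-time and continuous-time Markov chains, and they suggested the same investigation for $B_n$, $C_n$ and $D_n$. The theory in type $A$ has since gone much further. It contains the stochastic $R$-matrices for $U_q(A_n^{(1)})$ \cite{KMMO}, the harmonic process and its heat conduction version, which come from non-compact $sl_2$ chains \cite{FGK,FFG}, and their $gl_n$ extensions \cite{CFG}. For the $sl_2$ models the steady state between two reservoirs is a Dirichlet mixture of product measures \cite{CFFGR,GRT}, and spectral gaps are studied in \cite{KQS,CQS}.

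Much less is known for the other types. The Casimir construction of \cite{CGRS} has been carried out for $C_2$ and for algebras of type $D$ \cite{Kuan,KLLPZ}. Negative rates occur there and some states have to be discarded, so that the remaining site space is not a module of the original algebra. The integrable process of \cite{LZCYW} has the symmetry $D_2=A_1\oplus A_1$ and splits into two exclusion processes. We know of no earlier integrable Markov process whose full symmetry algebra is simple, is not of type $A$, and acts irreducibly at each site.

In this paper such processes are constructed for all $B_n$, $C_n$, $D_n$ and for $E_7$. The site module is infinite dimensional and the state space is continuous. It is the set of elements of rank at most one in a symmetric cone, for instance the light cone of Minkowski space. The pairs of such elements with a given sum form a sphere, and the coproduct of the Casimir operator is the Laplacian of this sphere. The $R$-matrix then becomes a Riesz kernel on the sphere, which is positive. We also prove that the spectral gap equals the one-particle gap, and that the chain with $L$ sites and two reservoirs is intertwined with the isolated chain with $L+1$ sites. The latter fact gives the steady state.

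Several algebraic ingredients are known. The site module is the minimal representation in its realization by Bessel operators \cite{FK,HKM}, and the decomposition of its tensor square goes back to \cite{FF} for $so(3,2)$. Invariant $R$-matrices given by ratios of Gamma functions originate in \cite{KRS}. A metaplectic $R$-operator appears in \cite{IKK}. For the (super)conformal algebra in four dimensions, which is of type $A$, the Hamiltonian is the harmonic action of \cite{Beisert}, and integral forms of it and of its $R$-matrix are known from scattering amplitudes \cite{Zwiebel,FLMPS}. Our proofs cover type $A_{2n-1}$ as well, but the results we put forward as new are the stochastic ones for the other types.

Section 2 describes the site module and the invariant lattice models. The quantum Yang--Baxter equation is proved in section 3. In section 4 we show that the resulting models are discrete-time and continuous-time Markov processes. The gap and the steady state are computed in section 5. Section 6 contains concluding remarks.

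\section{Lattice Systems with Conformal Lie-Algebraic Symmetry}

\subsection{The Site Module}

Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$ with unit $e$ and Peirce multiplicity $a$. We put
$$\nu=a/2,\qquad (x|y)=\tr(xy),\qquad \{xyz\}=(xy)z+(zy)x-(xz)y,\qquad P(x)y=\{xyx\}.$$
The possible $J$ and their complexified conformal algebras $\g$ are as follows.
$$
\begin{array}{c|c|c|c}
J&r&a&\g\\ \hline
\mathbb R^{1,2n-2}\ (n\ge2)&2&2n-3&B_n\\
{\rm Sym}(n,\mathbb R)&n&1&C_n\\
\mathbb R^{1,2n-3}\ (n\ge3)&2&2n-4&D_n\\
{\rm Herm}(n,\mathbb H)&n&4&D_{2n}\\
{\rm Herm}(3,\mathbb O)&3&8&E_7\\
{\rm Herm}(n,\mathbb C)&n&2&A_{2n-1}
\end{array}
$$
Let $\Omega$ be the open cone of $J$ and $G$ the identity component of its linear automorphism group. The state space of one site is
$$\cO=\{\varepsilon c:\ \varepsilon\ge0,\ c\ \mbox{a primitive idempotent}\}\subset\overline\Omega .$$
We use the following standard facts, see \cite{FK}.

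(J1) One has $(\{xyz\}|w)=(z|\{yxw\})$, $\{w\,w^{-1}z\}=z$ for invertible $w$, and $\{gx,y,gz\}=g\{x,g^*y,z\}$ for $g\in G$.

(J2) If $x\in\cO$, then $P(x)y=(x|y)x$. The elements of $\overline\Omega$ of a given rank form one $G$-orbit. The sum of two linearly independent elements of $\cO$ has rank two.

(J3) Let $c_1,c_2$ be orthogonal primitive idempotents and $e'=c_1+c_2$. Then $J'=\{x:e'x=x\}$ is a simple subalgebra of rank two and dimension $a+2$. It contains every $x$ with $x,\,e'-x\in\overline\Omega$. The map $\xi\mapsto2\{c_1\xi c_2\}$ is the orthogonal projection of $J$ onto $J'\cap\{c_1,c_2\}^\perp$.

(J4) There is a positive measure $\mu$ with support $\cO$ such that $\int e^{-(w|x)}\mu(dx)=(\det w)^{-\nu}$ for $w\in\Omega$.

For $\theta\in\overline\Omega$ the Wishart law $\pi_\theta$ is the image of $e^{-\tr x}\mu(dx)$ under $P(\theta^{1/2})$. If $\theta\in\Omega$, then
\begin{equation}\label{wish}
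\pi_\theta(dx)=(\det\theta)^{-\nu}e^{-(\theta^{-1}|x)}\mu(dx).
\end{equation}

We specify a differential operator $T$ on $J$ by its symbol $\hat T$, where $Te^{(\xi|x)}=\hat T(x,\xi)e^{(\xi|x)}$. For $b,b'\in J$ define $\sX(b)$, $\sB(b)$ and $\sD(b,b')=[\sB(b),\sX(b')]$ by
\begin{equation}\label{gens}
\begin{gathered}
\hat\sX(b)=(b|x),\qquad \hat\sB(b)=(P(\xi)b|x)+\nu(b|\xi),\\
\hat\sD(b,b')=2(\{bb'x\}|\xi)+\nu(b|b').
\end{gathered}
\end{equation}
The complex span of these operators is the simple Lie algebra $\g$ \cite{HKM}. (In the variable $\xi$ they are the conformal vector fields $b$, $P(\xi)b$, $2\{b'b\xi\}$ acting on densities of a fixed weight.) The operators $\sX,\sD,\sB$ change the degree of a polynomial by $1,0,-1$. We normalize the invariant form of $\g$ by $\langle\sB(b),\sX(b')\rangle=(b|b')$.

Let $V=\bigoplus_nV_n$ be the space of polynomial functions on $\cO$, graded by degree. Then $V^{\otimes L}$ is the space of polynomial functions on $\cO^L$. For $f\in V$ put
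$$\Lambda f(\theta)=\int f\,d\pi_\theta .$$
On $V^{\otimes L}$ the map $\Lambda$ is applied at each site. Below $c$ always denotes a primitive idempotent, and $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$. The next lemma collects known properties of $V$; we include the short proof.

\stm{Lemma 1} (i) The operators (\ref{gens}) act on $V$. For polynomials $f,f'$ and $E=e^{-(w|x)}$ with $w\in\Omega$,
\begin{equation}\label{sym}
\int(\sB(b)f)\,f'E\,d\mu=\int f\,\sB(b)(f'E)\,d\mu .
\end{equation}
(ii) $V_n$ is spanned by the functions $(c|x)^n$.

\noindent(iii) $\Lambda f$ extends to a polynomial on $J$, and
\begin{equation}\label{lam}
\Lambda f(\theta+\theta')=\Lambda(e^{\sB(\theta')}f)(\theta),\qquad \Lambda(c|x)^n=(\nu)_n(c|\theta)^n .
\end{equation}
(iv) For $f\in V_n$ the restriction of $\Lambda f$ to $\cO$ is $(\nu)_nf$. Thus $f\in V$ is zero if $\Lambda f$ vanishes on $\cO$. The $\g$-module $V$ is irreducible.

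\prf (i) Let $\xi+\xi'=w\in\Omega$. By (J4) and its derivative,
$$\int\big(\sB(b)e^{-(\xi|x)}\big)e^{-(\xi'|x)}d\mu=\nu(\det w)^{-\nu}\,\big(b\,\big|\,P(\xi)w^{-1}-\xi\big).$$
By (J1), $P(\xi)w^{-1}=w-2\xi'+P(\xi')w^{-1}$, so the right side is symmetric in $\xi,\xi'$. Differentiation in $\xi$ and $\xi'$ gives (\ref{sym}). If $f$ vanishes on $\cO$, then (\ref{sym}) with $f'=\overline{\sB(b)f}$ shows that $\sB(b)f$ vanishes on $\cO$. Hence $\sB(b)$ acts on $V$. So do $\sX(b)$ and the commutators.

(ii) For the inner product $(f,f')\mapsto f(\partial)\overline{f'}$ on homogeneous polynomials of degree $n$ on $J$, the orthogonal complement of all $(c|x)^n$ consists of the polynomials that vanish on $\cO$.

(iii) The derivative of (\ref{wish}) with respect to $\theta$ in the direction $b$ is obtained by applying $\sB(b)$ to the density. Hence $\partial_b\Lambda f=\Lambda\sB(b)f$ on $\Omega$, by (\ref{sym}). Since $\sB(b)$ lowers degrees, $\Lambda f$ is a polynomial on $\Omega$, and by continuity on $\overline\Omega$. The first formula in (\ref{lam}) is Taylor's formula. The second follows from it, from $\Lambda f(0)=f(0)$, and from
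$$\sB(\theta)(c|x)^n=n(n-1+\nu)(c|\theta)(c|x)^{n-1}.$$

(iv) The first two assertions follow from (ii) and (iii). If $f\neq0$, some derivative of $\Lambda f$ is a non-zero constant. Thus a product of operators $\sB(b)$ maps $f$ to a non-zero constant, from which the $\sX(b)$ generate $V$. \fin

\subsection{The Coproduct of the Casimir Operator}

Let $T_\alpha,T^\alpha$ be dual bases of $\g$, let $C=\sum T_\alpha T^\alpha$, and let $\Delta T=T\otimes1+1\otimes T$ for $T\in\g$. Let $\cA$ be the differential operator on $J\times J$ with symbol
\begin{equation}\label{A}
\hat\cA=(\{x_1\zeta x_2\}|\zeta)-\nu(x_1-x_2|\zeta),\qquad \zeta=\xi_1-\xi_2 .
\end{equation}
It commutes with multiplication by functions of $x_1+x_2$.

\stm{Lemma 2} On $V\otimes V$ one has $\sum T_\alpha\otimes T^\alpha=\cA+{\rm const}$, and hence $\Delta C=2\cA+{\rm const}$.

\prf The terms $\sX\otimes\sB$ and $\sB\otimes\sX$ contribute the symbol
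$$(P(\xi_2)x_1|x_2)+(P(\xi_1)x_2|x_1)+\nu(x_1|\xi_2)+\nu(x_2|\xi_1).$$
Invariance of the form gives
$$\langle\sD(b,b'),\sD(x,\xi)\rangle=-\langle[\sD(b,b'),\sX(\xi)],\sB(x)\rangle=-2(\{bb'x\}|\xi).$$
Put $Z=\frac\nu2\sD(e,e)$. Then every $T$ in the span of the $\sD(b,b')$ has the symbol $\hat T(x,\xi)=-\langle T,\sD(x,\xi)+Z\rangle$. The terms $\sD\otimes\sD$ therefore contribute
$$\langle\sD(x_1,\xi_1)+Z,\sD(x_2,\xi_2)+Z\rangle=-2(\{x_1\xi_1x_2\}|\xi_2)-\nu(x_1|\xi_1)-\nu(x_2|\xi_2)+\langle Z,Z\rangle .$$
By (J1), $(P(\xi)x_1|x_2)=(\{x_1\xi x_2\}|\xi)$, and the two contributions add up to $\hat\cA+\langle Z,Z\rangle$. Finally $C$ is a scalar on $V$. \fin

For $s\in\overline\Omega$ of rank two we call
$$\Sigma_s=\{(x_1,x_2)\in\cO^2:\ x_1+x_2=s\}$$
a collision sphere. By (J2) the union of the collision spheres is dense in $\cO^2$.

\stm{Lemma 3} Each $\Sigma_s$ can be identified with the unit sphere $S^a$ so that $\cA$ acts on it as the Laplace--Beltrami operator. One has $V\otimes V=\bigoplus_{j\ge0}W_j$, where $\cA=-j(j+a-1)$ on $W_j$. The elements of $W_j$ are the polynomials whose restriction to every $\Sigma_s$ is a spherical harmonic of degree $j$.

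\prf By (J1), $\cA$ is invariant under $(x_1,x_2)\mapsto(gx_1,gx_2)$ for $g\in G$. So we may take $s=e'$ as in (J3). If $(\varepsilon c,x_2)\in\Sigma_{e'}$, then $c\in J'$, and $x_2=(1-\varepsilon)c+(e'-c)$ has rank one only for $\varepsilon=1$. Hence $\Sigma_{e'}$ consists of the pairs of orthogonal primitive idempotents
\begin{equation}\label{omega}
x_1=\frac{e'}2+\frac\omega{\sqrt2},\qquad x_2=\frac{e'}2-\frac\omega{\sqrt2},
\end{equation}
where $\omega$ is a unit vector in the $(a+1)$-dimensional traceless part of $J'$. Along this subspace $\partial_{x_1}-\partial_{x_2}=\sqrt2\,\partial_\omega$. By (J3) the first term of (\ref{A}) is the Euclidean Laplacian in the directions orthogonal to $\omega$. The second term is $-a\,\omega\cdot\partial_\omega$. Their sum is the Laplacian of $S^a$.

A polynomial $f$ of degree $n$ restricts on each sphere to a polynomial of degree at most $n$ in $\omega$. Thus $\prod_{j=0}^n(\cA+j(j+a-1))f$ vanishes on all collision spheres, and so on $\cO^2$. The numbers $j(j+a-1)$ are distinct, and the decomposition follows. \fin

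The metric of $\Sigma_s$ is determined by $\cA$, so it does not depend on the choices made. Let $\bj$ be the operator equal to $j$ on $W_j$. Functions of $\bj$ preserve the total degree and commute with multiplication by polynomials in $x_1+x_2$.

\stm{Theorem 1} Let $F$ be a real function on $\{0,1,2,\dots\}$. On any finite lattice, the sum of the operators $F(\bj)_{ik}$ over the bonds $ik$ commutes with $\g$. It is symmetric with respect to the product of the laws $\pi_\theta$, for every $\theta\in\Omega$. If $F$ is injective, then
$$\{T\in{\rm End}\,V:\ [T\otimes1+1\otimes T,F(\bj)]=0\}=\g\oplus\mathbb C\,1 .$$

\prf By Lemma 2, $\Delta\g$ commutes with $\cA$ and so preserves each $W_j$. In the sense of (\ref{sym}) the operators $\sX$, $\sB$ are symmetric, and the $\sD$ are therefore antisymmetric. Hence $\cA$ is symmetric for $\mu\otimes\mu$. It commutes with $e^{-(\theta^{-1}|x_1+x_2)}$, so the $W_j$ are orthogonal for $\pi_\theta\otimes\pi_\theta$. This proves the first two assertions.

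Let $F$ be injective and let $T$ belong to the left side. Then $T\otimes1+1\otimes T$ commutes with $\cA$, that is,
$$\sum[T,T_\alpha]\otimes T^\alpha=-\sum T_\alpha\otimes[T,T^\alpha].$$
The $T^\alpha$ are linearly independent, so $[T,T_\alpha]\in\g$. Derivations of $\g$ are inner, hence $T-T'$ commutes with $\g$ for some $T'\in\g$. Such an operator preserves degrees and commutes with all $\sX(b)$, so it is a scalar. \fin

The last assertion shows that the models below are not type $A$ models viewed through a subalgebra.

\section{Integrable Chain Models of Types $B_n$, $C_n$, $D_n$ and $E_7$}

\subsection{A Solution of the Quantum Yang--Baxter Equation}

Define on $V\otimes V$
\begin{equation}\label{R}
\Rc(u)=\frac{(\nu-u)_\bj}{(\nu+u)_\bj},\qquad h=\Rc'(0)=-2\eta_\bj,\qquad \eta_j=\sum_{k=0}^{j-1}\frac1{\nu+k}.
\end{equation}
Then $\Rc(0)=1$, $\Rc(u)\Rc(-u)=1$, and $\Rc(u)$ fixes the constant function. The chain model is
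\begin{equation}\label{H}
H_L=\sum_{i=1}^{L-1}h_{i,i+1},\qquad L\ge2 .
\end{equation}
Since $j\mapsto\eta_j$ is injective, its symmetry algebra is exactly $\g$, up to scalars.

To prove the quantum Yang--Baxter equation (QYBE) we use Drinfeld's first Yangian generators, the tensor product graph method and Jimbo's uniqueness argument \cite{Drinfeld,MacKay,Jimbo}. As $V$ is infinite dimensional, we verify each step directly. For $\mathbf u=(u_1,\dots,u_L)$ and $T\in\g$ put
$$Y_{\mathbf u}(T)=\sum_iu_iT_i+\frac12\sum_{i<k}[T_i,\cA_{ik}],$$
where $T_i$ is $T$ acting at site $i$.

\stm{Lemma 4} Let $u=u_i-u_{i+1}>0$, and let $\mathbf u'$ arise from $\mathbf u$ by exchanging $u_i$ and $u_{i+1}$. Then
\begin{equation}\label{int}
\Rc_{i,i+1}(u)\,Y_{\mathbf u}(T)=Y_{\mathbf u'}(T)\,\Rc_{i,i+1}(u),\qquad T\in\g .
\end{equation}

\prf First let $L=2$ and $T=\sX(b)$. With $N=T_1-T_2$,
$$Y_{\mathbf u}(T)=\frac{u_1+u_2}2\,\Delta T+\frac u2N+\frac14[N,\cA].$$
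The first term commutes with $\Rc(u)$. By (\ref{omega}), $N$ is multiplication by a linear function of $\omega$ on each sphere, so $NW_j\subset W_{j-1}\oplus W_{j+1}$. The sum of the last two terms has the component $\frac12(u+j+\nu)N$ from $W_j$ to $W_{j+1}$, and the component $\frac12(u-j-\nu)N$ from $W_{j+1}$ to $W_j$. Let $r_j$ be the eigenvalue of $\Rc(u)$ on $W_j$. For both components (\ref{int}) reduces to
$$(j+\nu+u)\,r_{j+1}=(j+\nu-u)\,r_j ,$$
which holds by (\ref{R}).

Since $[\Delta T',Y_{\mathbf u}(T)]=Y_{\mathbf u}([T',T])$ for $T'\in\g$, the elements $T$ that satisfy (\ref{int}) form an ideal of $\g$. This ideal is not zero, so it is $\g$.

For general $L$, the further terms of $Y_{\mathbf u}(T)$ that involve $i$ or $i+1$ have the form $\pm\frac12[T_k,\cA_{ik}+\cA_{i+1,k}]$ with $k\ne i,i+1$. Here we used $[T_i+T_k,\cA_{ik}]=0$. By Lemma 2 these terms act on the sites $i,i+1$ only through $\Delta\g$, so they commute with $\Rc_{i,i+1}(u)$. \fin

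\stm{Theorem 2} The operator (\ref{R}) satisfies the QYBE on $V^{\otimes3}$:
\begin{equation}\label{ybe}
\Rc_{12}(u)\Rc_{23}(u+v)\Rc_{12}(v)=\Rc_{23}(v)\Rc_{12}(u+v)\Rc_{23}(u).
\end{equation}

\prf On the polynomials of a fixed degree $n$ both sides are rational in $u,v$. We may thus assume $u,v>0$. Put $\mathbf u=(u+v,u,0)$ and $\mathbf u^*=(0,u,u+v)$. For $\tau>0$ let $\delta_\tau$ be the difference of the two sides of (\ref{ybe}) at $(\tau u,\tau v)$. It annihilates the constant $1$ and commutes with $T_1+T_2+T_3$ for $T\in\g$. By Lemma 4,
$$\delta_\tau Y_{\tau\mathbf u}(T)=Y_{\tau\mathbf u^*}(T)\delta_\tau .$$
Hence $\ker\delta_\tau$ contains $1$ and is stable under the operators
$$\sum_i\sX(b)_i,\qquad \tau^{-1}Y_{\tau\mathbf u}(\sX(b)),\qquad \tau^{-2}\big[Y_{\tau\mathbf u}(\tfrac12\sD(e,e)),Y_{\tau\mathbf u}(\sX(b))\big].$$
These raise the degree by one and are polynomials in $1/\tau$. At $1/\tau=0$ they equal $\sum_iu_i^k\sX(b)_i$ for $k=0,1,2$. The $u_i$ are distinct, so suitable fixed linear combinations reduce at $1/\tau=0$ to the single operators $\sX(b)_i$.

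Apply products of $n$ such combinations to $1$. At $1/\tau=0$ some of the resulting vectors form a basis of the homogeneous polynomials of degree $n$. Their determinant is a polynomial in $1/\tau$, so they form a basis for all but finitely many $\tau$. For these $\tau$, $\delta_\tau$ vanishes in degree $n$. By continuity it also vanishes for $\tau=1$. \fin

\subsection{Commuting Local Charges}

The usual consequence of (\ref{ybe}) can be drawn without taking a trace over $V$. Write $\Rc_i=\Rc_{i,i+1}$ and $U_{k,l}(u)=\Rc_k(u)\Rc_{k+1}(u)\cdots\Rc_l(u)$. Repeated use of (\ref{ybe}) gives
$$\Rc_k(v-u)\,U_{k+1,l+1}(v)\,U_{k,l}(u)=U_{k+1,l+1}(u)\,U_{k,l}(v)\,\Rc_{l+1}(v-u).$$
Apply this to a polynomial in finitely many $x_i$, $i\in\mathbb Z$, and expand in $u,v$. The operator $\Rc_i(u)-1$ is of order $u$ and annihilates functions that do not depend on $x_i,x_{i+1}$. So at each order the result stabilizes as $k\to-\infty$, $l\to\infty$, and the two end factors drop out. The limiting formal series therefore satisfies $[U(u),U(v)]=0$, and the coefficients of $\log U(u)=\sum_{n\ge1}u^nQ_n$ commute. By the Baker--Campbell--Hausdorff formula $Q_n$ is a sum of terms acting on at most $n+1$ consecutive sites, and $Q_1=\sum_ih_{i,i+1}$.

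\section{The Integrable Models as Stationary Markov Processes}

\subsection{Markov Operators on Polynomials}

A Markov process is called stationary if its transition probabilities are homogeneous in time. Our operators act on observables, so a transition operator is positive and fixes $1$. We need the following standard criterion.

\stm{Lemma 5} Let $\cK$ be a compact subset of a Euclidean space, and consider linear operators on the polynomial functions on $\cK$.

\noindent(i) A positive operator that fixes $1$ is given by a unique Feller transition kernel on $\cK$.

\noindent(ii) Let $Q$ be a real operator that does not raise degrees. Suppose that $Q1=0$ and that $Qf(x)\ge0$ whenever a real $f$ attains its minimum at $x$. Then $e^{tQ}$ is a Feller transition semigroup.

\noindent(iii) In case (ii), suppose that $Q\psi=-\gamma\psi$, $Qf=-\lambda f$, $f\ne0$ and $|f|\le{\rm const}\cdot\psi$. Then ${\rm Re}\,\lambda\ge\gamma$.

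\prf Part (i) follows from the theorems of Stone--Weierstrass and Riesz. If $\kappa>0$ and $(\kappa-Q)f\ge0$, then evaluation at a minimum of $f$ gives $f\ge0$. Hence $e^{tQ}=\lim_k(1-tQ/k)^{-k}$ is positive in each degree, and (ii) follows from (i). Applying $e^{tQ}$ in (iii) gives $|e^{-\lambda t}f|\le{\rm const}\cdot e^{-\gamma t}\psi$ for all $t\ge0$. \fin

We put $S=x_1+\dots+x_L$ and $\cK_E=\{x\in\cO^L:\tr S\le E\}$ for $E>0$. This set is compact. Since $\cO$ is a cone, an element of $V^{\otimes L}$ is determined by its restriction to $\cK_E$.

\subsection{Discrete-time Markov Processes}

For $0\le y\le1$ let $\mathsf E_yf(\omega)$ be the uniform average of $f$ over the points of the sphere whose angle $\chi$ with $\omega$ satisfies $\sin^2(\chi/2)=y$. We call $\chi$ the scattering angle.

\stm{Theorem 3} For every $u>0$ the operator $\Rc(u)$ is given by a transition kernel on $\cO^2$ that conserves $x_1+x_2$. On each collision sphere,
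\begin{equation}\label{kernel}
\Rc(u)=\frac{\Gamma(u+\nu)}{\Gamma(u)\Gamma(\nu)}\int_0^1\mathsf E_y\;y^{u-1}(1-y)^{\nu-1}dy .
\end{equation}
Consequently
\begin{equation}\label{T}
\mathcal T(u)=\prod_{i\ {\rm even}}\Rc_{i,i+1}(u)\prod_{i\ {\rm odd}}\Rc_{i,i+1}(u)
\end{equation}
is the transition operator of a stationary $\g$-symmetric Markov process on $\cO^L$. It preserves $\pi_\theta^{\otimes L}$ for every $\theta\in\Omega$.

\prf By the Funk--Hecke formula \cite{AAR}, $\mathsf E_y$ acts on the harmonics of degree $j$ as multiplication by
\begin{equation}\label{zonal}
{}_2F_1(-j,\,j+2\nu-1;\,\nu;\,y).
\end{equation}
The $k$-th moment of the beta law in (\ref{kernel}) is $(u)_k/(u+\nu)_k$. By the Pfaff--Saalsch\"utz formula \cite{AAR}, the right side of (\ref{kernel}) has the eigenvalues
$${}_3F_2(-j,\,j+2\nu-1,\,u;\ \nu,\,u+\nu;\ 1)=\frac{(1-j-\nu)_j(\nu-u)_j}{(\nu)_j(1-j-\nu-u)_j}=\frac{(\nu-u)_j}{(\nu+u)_j}.$$
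Together with Lemma 3 this proves (\ref{kernel}).

Let $f\in V\otimes V$ be non-negative on $\cK_E$. By (\ref{kernel}) the polynomial $\Rc(u)f$ is non-negative on the collision spheres in $\cK_E$. Their union is dense, so $\Rc(u)f\ge0$ on $\cK_E$. Lemma 5(i) gives a kernel on $\cK_E$, including the linearly dependent pairs. It conserves $x_1+x_2$ because $\Rc(u)$ fixes the polynomials in this sum. The kernels for different $E$ agree, since they have the same moments. The assertions about $\mathcal T(u)$ follow from Theorem 1. \fin

The uniform measure on $S^a$ has a density proportional to $(y(1-y))^{\nu-1}$ in $y$. Hence (\ref{kernel}) is the normalized Riesz kernel $|\omega-\omega'|^{2u-a}$, and (\ref{ybe}) states that two sequences of three random collisions have the same law. The circuit (\ref{T}) is the usual light-cone evolution attached to a solution of the QYBE \cite{DV}.

\subsection{Continuous-time Markov Processes}

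Put
$$m(dy)=y^{-1}(1-y)^{\nu-1}dy,\qquad 0<y<1 .$$

\stm{Theorem 4} The integrable Hamiltonian $H_L$ is the generator of a stationary continuous-time $\g$-symmetric Markov process on $\cO^L$ that conserves $S$. On each collision sphere,
\begin{equation}\label{gen}
h=\int_0^1(\mathsf E_y-1)\,m(dy).
\end{equation}
For $\theta\in\Omega$ the process is reversible with respect to $\pi_\theta^{\otimes L}$. Its generator in $L^2(\pi_\theta^{\otimes L})$ has a basis of eigenfunctions, and its eigenvalues are exactly those of the spin chain (\ref{H}) on $V^{\otimes L}$.

\prf By (\ref{zonal}), $\mathsf E_y-1$ acts on $W_j$ by a polynomial divisible by $y$. So (\ref{gen}) follows from (\ref{kernel}) and $h=\lim_{u\downarrow0}(\Rc(u)-1)/u$. The same limit and Theorem 3 show that $H_L$ satisfies the hypotheses of Lemma 5(ii) on each $\cK_E$. The process conserves $S$ because $H_L$ annihilates the polynomials in $S$.

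By Theorem 1, $H_L$ is symmetric, and it preserves the finite dimensional spaces of polynomials of bounded degree. The polynomials are dense in $L^2(\pi_\theta^{\otimes L})$, because this measure has an exponential moment. The remaining assertions follow. \fin

We describe the three families explicitly.

{\it Types $B_n$ and $D_n$.} Here $\cO$ is the forward light cone in $d=2n-1$, respectively $d=2n-2$, dimensions. Each site carries the momentum of a massless particle. Neighbours collide elastically, and $\chi$ is the scattering angle in their centre of mass frame. The rate per unit solid angle is proportional to $\sin^{2-d}(\chi/2)$.

{\it Type $C_n$.} Here $x=pp^{\mathsf T}$, where $p\in\mathbb R^n$ is defined up to sign. The collisions are
$$(p_i,p_{i+1})\mapsto(p_i\cos\phi+p_{i+1}\sin\phi,\ -p_i\sin\phi+p_{i+1}\cos\phi)$$
with rate $d\phi/|\sin\phi|$ on $|\phi|<\pi/2$. Indeed $y=\sin^2\phi$ and $\nu=1/2$. This is a Kac model \cite{Kac} with vector velocities.

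{\it Type $E_7$.} Here $\cO$ is the cone over the octonionic projective plane. The collision spheres are copies of $S^8$, and $m(dy)=y^{-1}(1-y)^3dy$.

\section{Spectral Gap and Steady State}

\subsection{An Intertwining Relation}

We start from the scalar model. On polynomials in two real variables define
\begin{align*}
\cA^0&=\varepsilon_1\varepsilon_2(\partial_1-\partial_2)^2-\nu(\varepsilon_1-\varepsilon_2)(\partial_1-\partial_2),\\
h^0\varphi&=\int\big[\varphi((1-y)\varepsilon_1,\varepsilon_2+y\varepsilon_1)+\varphi(\varepsilon_1+y\varepsilon_2,(1-y)\varepsilon_2)-2\varphi\big]\,m(dy),\\
\tilde h\Phi&=\int\big[\Phi(\alpha_1+y(\alpha_2-\alpha_1),\alpha_2)+\Phi(\alpha_1,\alpha_2+y(\alpha_1-\alpha_2))-2\Phi\big]\,m(dy).
\end{align*}
These generate the Brownian energy process \cite{GKRV}, the integrable heat conduction model \cite{FGK,FFG}, and its hidden parameter model \cite{GRT}. The relations among these three operators are known, and we recall their proof within the next lemma.

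\stm{Lemma 6} (i) The substitution $\varepsilon_i^n\mapsto(\nu)_n\alpha_i^n$ transforms $h^0$ into $\tilde h$.

\noindent(ii) On polynomials in $\varepsilon_1=(c|x_1)$ and $\varepsilon_2=(c|x_2)$ the operator $h$ acts as $h^0$.

\noindent(iii) The restriction $f\mapsto f(\varepsilon_1c,\varepsilon_2c)$ transforms $h$ into $h^0$.

\prf (i) We have $\int(1-(1-y)^n)\,m(dy)=\eta_n$. Let $d_{n,k}=\varepsilon_1^n\varepsilon_2^k/((\nu)_n(\nu)_k)$. The binomial theorem and the beta integral give
\begin{equation}\label{dual}
h^0d_{n,k}=\sum_{l=1}^nq_{n,l}\,d_{n-l,k+l}+\sum_{l=1}^kq_{k,l}\,d_{n+l,k-l}-(\eta_n+\eta_k)\,d_{n,k},
\end{equation}
where $q_{n,l}=\binom nl\Gamma(l)\Gamma(\nu+n-l)/\Gamma(\nu+n)$. They give the same formula for $\tilde h$ on the monomials $\alpha_1^n\alpha_2^k$. Setting $\alpha_1=\alpha_2=1$ shows in addition that the coefficients in (\ref{dual}) add up to zero.

(ii), (iii) By (J1) and (J2), $(\{x_1cx_2\}|c)=(c|x_1)(c|x_2)$ and $(\{c\zeta c\}|\zeta)=(c|\zeta)^2$. So by (\ref{A}) both statements hold with $\cA,\cA^0$ in place of $h,h^0$. It remains to show that $h^0$ is the same function of $\cA^0$ as $h$ is of $\cA$.

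Identify a homogeneous polynomial with its restriction to $\varepsilon_1=w$, $\varepsilon_2=1-w$. Then $\cA^0$ and $h^0$ are triangular on the powers $w^j$, with diagonal entries $-j(j+a-1)$ and $-2\eta_j$. Both are symmetric for the weight $(w(1-w))^{\nu-1}$. For $\cA^0$ this is Jacobi's equation. For $h^0$, the product of the weight and the jump density between $w<w'$ equals $w^{\nu-1}(1-w')^{\nu-1}/(w'-w)$ in either direction. The orthogonal polynomials of this weight are therefore joint eigenfunctions with the stated eigenvalues. \fin

For a polynomial $F$ in variables $\theta_i\in J$ put
$$M_i^\pm F=\int\big[F(\dots,\theta_i+y(\theta_{i\pm1}-\theta_i),\dots)-F\big]\,m(dy).$$
We call a sequence $(\theta_i)$ a null path if all its increments $z_i=\theta_i-\theta_{i-1}$ lie in $\cO$. A function of a null path can be regarded as a function of the initial point and the increments. We write $h^z_{i,i+1}$ for $h$ acting on $z_i,z_{i+1}$. This operator moves only the vertex $\theta_i$.

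\stm{Lemma 7} Let $F=\Lambda f$, where $f$ is a polynomial function of the site variables. On null paths,
\begin{equation}\label{two}
\Lambda(h_{i,i+1}f)=(M_i^++M_{i+1}^-)F,\qquad h^z_{i,i+1}F=(M_i^-+M_i^+)F .
\end{equation}

\prf For the first identity it suffices to consider two sites. Since $h$ commutes with $\Delta\sB(\theta)$, formula (\ref{lam}) allows us to translate $\theta_1$ and $\theta_2$ by a common vector. As $\theta_2-\theta_1\in\cO$, we may then assume $\theta_1=\alpha_1c$ and $\theta_2=\alpha_2c$. By Lemma 1(iv), $F(\alpha_1c,\alpha_2c)$ arises from $f(\varepsilon_1c,\varepsilon_2c)$ by the substitution in Lemma 6(i). The identity follows from Lemma 6(i) and (iii).

In the second identity the vertices other than $\theta_i$ depend on $z_i,z_{i+1}$ at most through their sum, so they can be treated as constants. By Lemma 1(ii) and (iii) we may take $F=(c|\theta_i)^n=((c|\theta_{i-1})+(c|z_i))^n$. By Lemma 6(ii), $h^z_{i,i+1}$ then replaces $z_i$ by $(1-y)z_i$ or by $z_i+yz_{i+1}$, each with rate $m(dy)$. These are the moves $M_i^-$ and $M_i^+$. \fin

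Thus the moves $M_i^\pm$ can be grouped in two ways. Grouped by bonds they describe collisions of the $x_i$. Grouped by vertices they describe collisions of the increments $z_i$.

\subsection{The Spectral Gap}

The components of $x_1-x_2$ lie in $W_1$ and those of $x_1+x_2$ lie in $W_0$. Hence
\begin{equation}\label{lin}
hx_1=(x_2-x_1)/\nu=-hx_2 .
\end{equation}

\stm{Theorem 5} The kernel of $H_L$ on $V^{\otimes L}$ consists of the polynomials in $S$. The smallest non-zero eigenvalue of $-H_L$ is
\begin{equation}\label{gap}
\gamma_L=\frac2\nu\Big(1-\cos\frac\pi L\Big).
\end{equation}

\prf By (\ref{lin}), $\sum_i\cos(\pi(i-\frac12)/L)\tr x_i$ is an eigenfunction of $-H_L$ with eigenvalue $\gamma_L$. The rest of the proof has three steps.

I. Let $\cK$ be the compact set of null paths $(\theta_1,\dots,\theta_L)$ with $\theta_1\in\overline\Omega$ and $e-\theta_L\in\overline\Omega$. We claim that $f=0$ if $F=\Lambda f$ vanishes on $\cK$. The set $\cK$ contains all null paths with $\theta_1$ near $e/2$ and small increments. So the polynomial $F$ vanishes on all null paths. Fix a null path $\theta_1,\dots,\theta_{L-1}$. By (\ref{lam}) the function $z\mapsto F(\theta_1,\dots,\theta_{L-1},\theta_{L-1}+z)$ belongs to $\Lambda V$. It vanishes on $\cO$, hence on $J$ by Lemma 1(iv). Thus the constraint on $\theta_L$ can be dropped. Repeating this for $\theta_{L-1},\dots,\theta_2$ gives $F=0$, and so $f=0$.

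II. By (\ref{two}), on $\cK$ we have
$$\Lambda H_Lf=Q\Lambda f,\qquad Q=M_1^++\sum_{i=2}^{L-1}h^z_{i,i+1}+M_L^- .$$
The move $M_1^+$ replaces $(\theta_1,z_2)$ by $(\theta_1+yz_2,(1-y)z_2)$, and $M_L^-$ replaces $z_L$ by $(1-y)z_L$. These moves and the collisions preserve $\cK$, so Lemma 5(ii) applies to $Q$. By (\ref{lin}) and $\int y\,m(dy)=1/\nu$,
$$Qz_i=(z_{i-1}-2z_i+z_{i+1})/\nu,\qquad 2\le i\le L,$$
with the convention $z_1=z_{L+1}=0$. Hence $\psi=\sum_{i=2}^L\sin(\pi(i-1)/L)\tr z_i$ satisfies $Q\psi=-\gamma_L\psi$. (Sine weights are used in this way in \cite{Wilson}.) Since $|z|=\tr z$ on $\cO$, a polynomial that vanishes on the constant paths is bounded on $\cK$ by a multiple of $\psi$.

Let $H_Lf=-\lambda f$ with $f\ne0$ and $\lambda\ne0$. Then $QF=-\lambda F$, and $F\neq0$ on $\cK$ by step I. All moves fix the constant paths, so $QF$ vanishes on them, and therefore so does $F$. Lemma 5(iii) gives $\lambda\ge\gamma_L$.

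III. Let $H_Lf=0$, with $f$ of degree at most $n$. After subtracting a polynomial in $S$ we may assume that $f$ is orthogonal in $L^2(\pi_e^{\otimes L})$ to the polynomials in $S$ of degree at most $n$. By (\ref{wish}), all derivatives of order at most $n$ of $F(\theta,\dots,\theta)=\int f\,d\pi_\theta^{\otimes L}$ then vanish at $\theta=e$. This polynomial has degree at most $n$, so $F$ vanishes on the constant paths. If $f$ were not zero, Lemma 5(iii) would give $0\ge\gamma_L$. \fin

By Theorem 5, $e^{tH_L}$ converges on $V^{\otimes L}$ to the orthogonal projection onto the polynomials in $S$. Hence the process started at any point with $S=s$ converges in law to a measure $\rho^L_s$ that depends only on $s$. This is the conditional law of $\pi_e^{\otimes L}$ given $S=s$. It is defined for every $s\in\overline\Omega$ of rank at most $L$, and it is exchangeable. The operator $\cA_{12}$ is symmetric and annihilates the polynomials in $S$. Therefore
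\begin{equation}\label{rho}
\int H_Lf\,d\rho_s^L=\int\cA_{12}f\,d\rho_s^L=0,\qquad f\in V^{\otimes L}.
\end{equation}

\subsection{The Chain between Two Reservoirs}

A reservoir with parameter $\theta\in\overline\Omega$ lets a site collide with fresh particles of law $\pi_\theta$. Its generator is
$$\ell^\theta f(x)=\int h(1\otimes f)(x',x)\,\pi_\theta(dx').$$
For $L\ge1$ and $\theta_-,\theta_+\in\overline\Omega$ we put
$$H^{\rm res}=\ell_1^{\theta_-}+H_L+\ell_L^{\theta_+},\qquad H_1=0 .$$

\stm{Theorem 6} (i) There is a unique transition semigroup on $\cO^L$ that acts on polynomials as $e^{tH^{\rm res}}$. It has a unique invariant law $\pi_\infty$, to which it converges from every initial point. On polynomials, the largest real part of a non-zero eigenvalue of $H^{\rm res}$ is $-\gamma_{L+1}$.

\noindent(ii) Let $s=\theta_+-\theta_-$ belong to $\overline\Omega$ and have rank at most $L+1$. Then
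\begin{equation}\label{ness}
\pi_\infty=\int\pi_{\theta_1}\otimes\dots\otimes\pi_{\theta_L}\ \rho_s^{L+1}(dz),\qquad \theta_i=\theta_-+z_1+\dots+z_i .
\end{equation}
In particular $x_i$ has the mean $\nu(\theta_-+\frac i{L+1}s)$, and for $i<k$ and $b\in J$,
\begin{equation}\label{cov}
{\rm Cov}\big((b|x_i),(b|x_k)\big)=\frac{\nu^2\,i\,(L+1-k)}{L(L+1)\big((L+1)\nu+1\big)}\Big[(P(s)b|b)-\frac{(b|s)^2}{L+1}\Big].
\end{equation}

\prf I. {\it Eigenvalues.} The operator $\ell^\theta-\ell^0$ lowers degrees. So the eigenvalues and their algebraic multiplicities are those for $\theta_\pm=0$, in which case $H^{\rm res}$ preserves degrees. By Lemma 6(iii),
$$\ell^0f(x)=\int[f((1-y)x)-f(x)]\,m(dy).$$
Thus Lemma 5(ii) applies on $\cK_1$. By (\ref{lin}), $\psi=\sum_i\sin(\pi i/(L+1))\tr x_i$ has the eigenvalue $-\gamma_{L+1}$. Every homogeneous polynomial of positive degree is bounded on $\cK_1$ by a multiple of $\psi$. By Lemma 5(iii), all eigenvalues in positive degrees have real part at most $-\gamma_{L+1}$. It follows that, for arbitrary $\theta_\pm$, each $e^{tH^{\rm res}}f$ converges to a constant.

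II. {\it A moment bound.} Fix $c$ and consider the functions
$$d_{\mathbf n}=(c|\theta_-)^{n_0}(c|\theta_+)^{n_{L+1}}\prod_{i=1}^L\frac{(c|x_i)^{n_i}}{(\nu)_{n_i}},\qquad n_0+\dots+n_{L+1}=n .$$
By Lemma 6(ii), (\ref{dual}) and (\ref{lam}), $H^{\rm res}$ acts on them through an intensity matrix. This is the duality with absorbing boundaries of the scalar model \cite{FFG}. Hence $e^{tH^{\rm res}}d_{\mathbf n}$ is a convex combination of such functions. Let $\kappa(x)$ be the largest of the numbers $\tr\theta_\pm$ and $\nu^{-1}\tr x_i$. Since $(\nu)_k\ge\nu^k$, we have $0\le d_{\mathbf n}\le\kappa(x)^n$, and so
\begin{equation}\label{mom}
0\le e^{tH^{\rm res}}(c|x_i)^n\le(\nu)_n\,\kappa(x)^n,\qquad t\ge0 .
\end{equation}

III. {\it The process.} Let $\mathcal P(u)$ be the product of the kernels $\Rc_{i,i+1}(u)$ and of the two kernels obtained by replacing $h$ by $\Rc(u)$ in $\ell^{\theta_\pm}$. It is a transition kernel by Theorem 3. It does not raise degrees, and $\mathcal P(u)=1+uH^{\rm res}+O(u^2)$ on the polynomials of bounded degree. Hence all moments of $\mathcal P(t/k)^k(x,\cdot)$ converge as $k\to\infty$. By tightness and uniform integrability there is a probability measure $p_t(x,\cdot)$ on $\cO^L$ with
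$$\int f(x')\,p_t(x,dx')=e^{tH^{\rm res}}f(x),\qquad f\in V^{\otimes L}.$$
The trace $\tr x_i$ is the sum of the $(c|x_i)$ over a Jordan frame. So by (\ref{mom}) this measure has an exponential moment, uniformly in $t$, and is determined by its moments. Weak continuity in $(t,x)$ and the Chapman--Kolmogorov equation now follow by comparing moments.

By step I the moments of $p_t(x,\cdot)$ have limits that do not depend on $x$, and these limits also obey (\ref{mom}). Hence $p_t(x,\cdot)$ converges weakly to a law $\pi_\infty$ that is determined by its moments. It is invariant, again by comparing moments. Every invariant law equals $\pi_\infty$, by dominated convergence. This proves (i).

IV. {\it The invariant law.} Consider null paths with $\theta_0=\theta_-$ and $\theta_{L+1}=\theta_+$, and let $F=\Lambda f$ for $f\in V^{\otimes L}$. The first identity in (\ref{two}), applied to $1\otimes f\otimes1$, gives $\Lambda\ell_1^{\theta_-}f=M_1^-F$ and $\Lambda\ell_L^{\theta_+}f=M_L^+F$. Adding the bulk terms and using the second identity, we obtain
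\begin{equation}\label{inter}
\Lambda H^{\rm res}f=\sum_{i=1}^L(M_i^-+M_i^+)F=\sum_{i=1}^Lh^z_{i,i+1}F .
\end{equation}
The right side is $H_{L+1}$ acting on $z_1,\dots,z_{L+1}$. Let $\pi'$ be the right side of (\ref{ness}). By (\ref{inter}) and (\ref{rho}), $\int H^{\rm res}f\,d\pi'=0$ for all $f$. Therefore $\int f\,d\pi'=\int e^{tH^{\rm res}}f\,d\pi'$, and this tends to $\int f\,d\pi_\infty$. Hence $\pi'=\pi_\infty$.

V. {\it Correlations.} The mean of $\pi_\theta$ is $\nu\theta$, which gives the mean of $x_i$. Put $n=L+1$, and let $v,w,q$ be the expectations under $\rho_s^n$ of $(b|z_1)^2$, $(b|z_1)(b|z_2)$ and $(\{z_1bz_2\}|b)$. From (\ref{rho}) with $f=(b|z_1)^2$ and from (\ref{A}) we get $q=\nu(v-w)$. Expanding $s=\sum z_i$ and using (J2) gives
$$(b|s)^2=nv+n(n-1)w,\qquad (P(s)b|b)=nv+n(n-1)q .$$
Hence
$$(P(s)b|b)-(b|s)^2/n=(n-1)(n\nu+1)(v-w).$$
The variables $(b|z_i)$ are exchangeable with constant sum, so their covariance matrix is $(v-w)(\delta_{ik}-1/n)$. For $i<k$ the covariance of $(b|\theta_i)$ and $(b|\theta_k)$ is thus $(v-w)\,i(n-k)/n$. By (\ref{ness}), multiplication by $\nu^2$ gives (\ref{cov}). \fin

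The rank condition in (ii) is automatic for $L\ge r-1$, and so for all $L$ in the light cone models. If one formally takes $J=\mathbb R$, then $\rho_s^{L+1}$ is a Dirichlet law and (\ref{ness}) becomes the mixture of \cite{CFFGR,GRT}.

\section{Conclusion and Remarks}

We have shown that the invariant integrable chains of types $B_n$, $C_n$, $D_n$ and $E_7$ on the module $V$ are Markov processes of elastic collisions, both in discrete and in continuous time. No state has to be discarded, and the symmetry algebra is exactly $\g$. This extends the correspondence of \cite{AF} to the three classical series named there and to one exceptional algebra. The gap of the continuous-time chain is given by (\ref{gap}) for every length and every rank. The steady state between two reservoirs with ordered parameters is given by (\ref{ness}).

The construction uses an infinite dimensional module, and it makes no statement about the chains in the finite dimensional vector representations. It does not reach $E_6$, $E_8$, $F_4$ or $G_2$, which are not conformal algebras of Euclidean Jordan algebras. Theorem 6 was proved without a reflection equation, and we have not examined whether the reservoirs satisfy one. It would also be of interest to find asymmetric deformations of these processes.

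\end{document}
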